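# Sharp Rates of Asymptotic Independence in the Spectrum of the Gaussian Unitary Ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider an $n\times n$ matrix from the Gaussian Unitary Ensemble (GUE) and $p$ disjoint intervals, each containing on average at least $\delta$ eigenvalues. We prove that the total variation distance between the joint law of the eigenvalues in these intervals and the product of its marginals is of order $\min(1,\sigma)$, where $\sigma^2$ is the sum of the squared covariances between the counts. The constants depend only on $\delta$, so the number, lengths and positions of the intervals are arbitrary.

As a consequence, the $k$ smallest and the $k$ largest eigenvalues are at distance of order $(k/n)^{2/3}$ from independence. We also show that $p$ microscopic intervals in the bulk can be asymptotically independent if and only if $p=o(n^{4/5})$.

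## I. Introduction and main result

Let $\mathbf M$ be an $n\times n$ Hermitian random matrix with density proportional to $\exp(-\frac n2\operatorname{Tr}\mathbf M^2)$. Its eigenvalues $\lambda_1\le\dots\le\lambda_n$ concentrate on $[-2,2]$, with spacings of order $n^{-1}$ in the bulk and $n^{-2/3}$ at the edges. For a Borel set $\Delta$, write $X_\Delta$ for the set of eigenvalues in $\Delta$ and $\mathcal N(\Delta)$ for their number. The following facts are known about the dependence between different parts of the spectrum.

- Bianchi, Debbah and Najim [1] proved that the counts in a fixed number of microscopic sets, placed at distinct fixed points of $[-2,2]$, are asymptotically independent. Their result has no rate. Jiang [2] gave an energy-averaged version for Wigner matrices.
- Bornemann [3] showed that the joint distribution function of the rescaled $\lambda_1$ and $\lambda_n$ differs from the product of its marginals by $\frac14F_2'(-x)F_2'(y)n^{-2/3}+O(n^{-4/3})$, where $F_2$ is the Tracy–Widom distribution function.
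- For determinantal processes, Poinas, Delyon and Lavancier [4] bounded the covariance of two events, depending on disjoint sets $A$ and $B$, by $|\operatorname{Cov}(\mathcal N(A),\mathcal N(B))|$. This controls product events only.
- Poinas [5] obtained a bound in total variation for two sets, with a prefactor exponential in their size. It gives the right order for two microscopic sets.
- For the $\mathrm{Sine}_\beta$ process, Dumaz and Malvy [6] proved polynomial decay of averaged truncated correlations.

We determine the order of the total variation distance for the GUE, for intervals of any number and of any size from the microscopic scale up.

Fix $\delta\in(0,1]$. An interval $\Delta$, bounded or not, is a *window* if $\mathbb E\mathcal N(\Delta)\ge\delta$. Unless stated otherwise, the symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide constants that depend only on $\delta$. Given disjoint windows $\Delta_1,\dots,\Delta_p$, let $P$ be the law of $(X_{\Delta_1},\dots,X_{\Delta_p})$ and $P_0$ the product of its marginals. Set
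$$
D=\sup_E|P(E)-P_0(E)|,\qquad c_{ij}=|\operatorname{Cov}(\mathcal N(\Delta_i),\mathcal N(\Delta_j))|,\qquad \sigma^2=\sum_{i<j}c_{ij}^2 .
$$
Let $D^\#\le D$ be the corresponding distance for the counts:
$$
D^\#=\frac12\sum_{\boldsymbol\ell\in\mathbb N^p}\Big|\mathbb P\big(\mathcal N(\Delta_i)=\ell_i\text{ for all }i\big)-\prod_i\mathbb P\big(\mathcal N(\Delta_i)=\ell_i\big)\Big| .
$$

**Theorem 1.** *Let $n\ge1$ and $p\ge2$, and let $\Delta_1,\dots,\Delta_p$ be pairwise disjoint windows.*

*(a) $D\asymp\min(1,\sigma)$. In particular, a sequence of such families is asymptotically independent in total variation if and only if $\sigma\to0$.*

*(b) For every event $E$, $\ |P-P_0|(E)\lesssim\sigma P_0(E)^{1/2}+\sigma^2$.*

*(c) If moreover $\mathbb E\mathcal N(\Delta_i)\le1/\delta$ for all $i$, then $D^\#\asymp\min(1,\sigma)$ and $1-D^\#\lesssim\sigma^{-2}$.*

The order of $c_{ij}$ is explicit. Let $L=L(\delta)\ge1$ be the constant of Proposition 1 below, and put
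$$
\varepsilon=n^{-2/3},\qquad\Omega=[-2-L\varepsilon,\,2+L\varepsilon],\qquad\tau=2+2L\varepsilon,\qquad\gamma(x)=\Big(\frac{\tau+x}{\tau-x}\Big)^{1/4}\quad(x\in\Omega).
$$
If a window $A$ lies to the left of a window $B$, define $a=\sup A$, $b=\inf B$, $d=b-a$, and
$$
\ell_A=\tfrac12\min(|A\cap\Omega|,d),\qquad\ell_B=\tfrac12\min(|B\cap\Omega|,d),\qquad m=\frac{\ell_A\ell_B}{d^2}\,\frac{\gamma(b)^2}{\gamma(a)^2},\tag{1}
$$
with $m=1$ if $d=0$. We prove in Proposition 4 that
$$
\min\big(1,|\operatorname{Cov}(\mathcal N(A),\mathcal N(B))|\big)\asymp\min(1,m).\tag{2}
$$

**Remark 1.** The upper bound passes to arbitrary Borel subsets of the windows. For microscopic windows at distinct fixed points, (2) gives $c_{ij}\asymp n^{-2}$ for two bulk points, $n^{-4/3}$ for a bulk point and an edge, and $n^{-2/3}$ for the two edges. The main theorem of [1] therefore holds for the full configurations, in total variation, at the optimal rate $n^{-2/3}$.

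**Remark 2.** The lower bound on $\mathbb E\mathcal N(\Delta_i)$ cannot be dropped. Fix $n$ and cut a bounded interval into $p\to\infty$ equal pieces. Then $\sigma\to0$. However, the total count is at most $n$ under $P$ and asymptotically Poisson under $P_0$.

The proof uses the determinantal structure, and we make no claim for Wigner matrices or for $\beta\ne2$. Section II draws two consequences of Theorem 1. Section III proves the theorem from four propositions, whose proofs are in the Appendix.

## II. Extreme eigenvalues and large families of windows

### A. Asymptotic independence of the extreme eigenvalues

Let $D_k$ be the total variation distance between the joint law of $(\lambda_1,\dots,\lambda_k)$ and $(\lambda_{n-k+1},\dots,\lambda_n)$ and the product of their laws.

**Corollary 1.** *For $1\le k\le n/2$, $D_k\asymp(k/n)^{2/3}$, with absolute constants.*

*Proof.* Let $\nu$ be the difference of the two laws, so that its total mass norm is $\|\nu\|=2D_k$. For $1\le s\le n$, put $A_s=(-\infty,-2+(s/n)^{2/3}]$ and $B_s=-A_s$. Proposition 1(a), used with $\delta=1$, gives $\mathbb E\mathcal N(A_s)\asymp s$. These sets are thus windows for an absolute $\delta$. By (2), the corresponding value of $\sigma$ is $\sigma_s\asymp(s/n)^{2/3}$ when $s/n$ is small. Recall that $\mathcal N(A_s)$ is a sum of independent Bernoulli variables [7].

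*Upper bound.* We may assume that $k/n$ is small. Let $s_j=2^jCk$, with $C$ so large that $\mathbb E\mathcal N(A_{s_0})\ge2k$. Let
$$E_j=\{\lambda_k\in A_{s_j},\ \lambda_{n-k+1}\in B_{s_j}\}.$$
By Chernoff's bound, $E_j^c$ has probability at most $2e^{-\kappa s_j}$ under both laws, for an absolute $\kappa>0$. On $E_j$, the two vectors are functions of $X_{A_{s_j}}$ and $X_{B_{s_j}}$ respectively.

Let $j_*$ be the first index with $s_j\ge C\sqrt{kn}$. Theorem 1(b), applied to $E_0$ and to each $E_j\setminus E_{j-1}$, gives
$$
\|\nu\|\lesssim\sigma_{s_0}+\sum_{j=1}^{j_*}\big(\sigma_{s_j}e^{-\kappa s_j/4}+\sigma_{s_j}^2\big)+e^{-\kappa\sqrt n}\lesssim(k/n)^{2/3}.
$$

*Lower bound.* Suppose first that $k$ is large and $k/n$ is small. Choose $s\asymp k$ with $\mathbb E\mathcal N(A_s)\le k/2$, and let $E=\{\lambda_k\notin A_s,\ \lambda_{n-k+1}\notin B_s\}$. Chebyshev's inequality gives $P_0(E^c)\le4/k$. On $E$, the two vectors determine $X_{A_s}$ and $X_{B_s}$. By Theorem 1(a) and (b),
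$$
\|\nu\|\ge|P-P_0|(E)\ge2D-O(\sigma_sk^{-1/2}+\sigma_s^2)\gtrsim\sigma_s .
$$
The remaining cases follow because $D_k$ increases with $k$ and $D_1\gtrsim n^{-2/3}$. This last bound follows from Bornemann's expansion for large $n$. For each fixed $n\ge2$, it holds because $\lambda_1$ and $\lambda_n$ are not independent. ∎

### B. Application: the number of independent windows

**Corollary 2.** *Fix $u\in(0,2)$ and $s>0$, and let $\Delta_i=[x_i,x_i+s/n)$, $1\le i\le p$, be disjoint subintervals of $[-u,u]$. The following hold with constants depending only on $u$ and $s$.*

*(a) If $x_i=-u+2u(i-1)/p$, then $D\asymp D^\#\asymp\min(1,p^{5/2}n^{-2})$.*

*(b) For any positions, $D^\#\gtrsim\min(1,p^{5/2}n^{-2})$ and $1-D^\#\lesssim n^4p^{-5}$.*

*Proof.* Proposition 1(a) gives $\mathbb E\mathcal N(\Delta_i)\asymp1$, and so $c_{ij}\lesssim1$. By (2), $c_{ij}\asymp(n|x_i-x_j|)^{-2}$. For equal spacings this gives $\sigma^2\asymp p^5/n^4$. For any positions, keeping only neighbouring pairs and using convexity gives $\sigma^2\gtrsim p^5/n^4$. Apply Theorem 1. ∎

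Equally spaced windows are thus asymptotically independent for $p\ll n^{4/5}$. For $p\gg n^{4/5}$, the joint law and the product law are asymptotically singular, wherever the windows are placed. By comparison, $\sum_{i<j}c_{ij}\asymp p^3/n^2$ in case (a), so a bound by the sum of the covariances stops at $p=n^{2/3}$.

## III. Proof of Theorem 1

### A. Useful results

We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms. The symbol $\|\cdot\|$ denotes the $L^2$ norm of a function, or the total mass norm of a signed measure.

#### 1) The kernel

Let $\psi_k$ be the orthonormal Hermite functions for the weight $e^{-nx^2/2}$. The eigenvalues form a determinantal process whose kernel $K$ is the orthogonal projection on $\operatorname{span}(\psi_0,\dots,\psi_{n-1})$; see [8, Ch. 3]. Put $f=(\psi_{n-1}+\psi_n)/\sqrt2$ and $g=(\psi_{n-1}-\psi_n)/\sqrt2$. The Christoffel–Darboux formula and the ladder relations read
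$$
K(x,y)=\frac{g(x)f(y)-f(x)g(y)}{y-x},\qquad f'=\frac n2(2+x)g,\qquad g'=-\frac n2(2-x)f.\tag{3}
$$
In particular $K(x,x)=\frac n2\big((2+x)g^2+(2-x)f^2\big)$. The reflection $x\mapsto-x$ exchanges $f$ with $\pm g$ and $\gamma$ with $1/\gamma$, so each estimate below has a mirror image.

Write $K_{AB}=\mathbf 1_AK\mathbf 1_B$. For disjoint sets, $\operatorname{Cov}(\mathcal N(A),\mathcal N(B))=-\|K_{AB}\|_2^2$. For a bounded real function $h$, put $\mathcal N(h)=\sum_ih(\lambda_i)$. Then
$$
\operatorname{Var}\mathcal N(h)=\|(1-K)hK\|_2^2=\frac12\iint(h(x)-h(y))^2K(x,y)^2\,dx\,dy\le\int h(x)^2K(x,x)\,dx.\tag{4}
$$
We also use the cumulant formula (see [9])
$$
\operatorname{cum}\big(\mathcal N(h_1),\dots,\mathcal N(h_4)\big)=\sum_{l=1}^4\frac{(-1)^{l-1}}l\sum_{(\pi_1,\dots,\pi_l)}\operatorname{Tr}(h_{\pi_1}K\cdots h_{\pi_l}K).\tag{5}
$$
The inner sum is over ordered partitions of $\{1,2,3,4\}$, and $h_\pi=\prod_{j\in\pi}h_j$.

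Extend $\gamma$ continuously to $\mathbb R$ by constants outside $\Omega$. Put
$$
\omega(x)=n\sqrt{\tau^2-x^2}\quad(x\in\Omega),\qquad\chi(x)=1+\operatorname{dist}(x,\Omega)/\varepsilon .
$$

**Proposition 1.** *One can choose $L=L(\delta)\ge1$ so that $\mathbb E\mathcal N(\mathbb R\setminus\Omega)\le\delta/2$. The following then hold.*

*(a) The function $\gamma^{-2}f^2+\gamma^2g^2$ is $\asymp1$ on $\Omega$ and $\lesssim e^{-\chi}$ on $\mathbb R$. Consequently $K(x,x)\lesssim\omega(x)$ on $\Omega$, $K(x,x)\asymp\omega(x)$ for $|x|\le2-\varepsilon/2$, and $\int_{A\cap\Omega}\omega\gtrsim1$ for every window $A$.*

*(b) If $J\subset\Omega$ is an interval with $\int_J\omega\ge\eta>0$, then for all real $\alpha,\beta$,*
$$\int_J(\alpha f+\beta g)^2\gtrsim_\eta\int_J(\alpha^2\gamma^2+\beta^2\gamma^{-2}).$$

*(c) If $A$ is a window with right endpoint $a\in\Omega$, and $0<\ell\le\tau-a$, then for each $k\ge0$,*
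$$
\int_A\chi^k\big(\gamma(a)^{-2}f^2+\gamma(a)^2g^2\big)\frac{\ell\,dx}{(\ell+a-x)^2}\lesssim_k\min\Big(1,\frac{|A\cap\Omega|}\ell\Big).
$$

#### 2) Signed determinantal measures

For a window $A$, let $\mathcal H_A=\mathbf 1_A\operatorname{ran}K$, a complex space of finite dimension. Define
$$
W_A=K_{AA}-K_{AA}^2=K_{AA^c}K_{A^cA}.\tag{6}
$$
On $\mathcal H_A$ we have $0<K_{AA}<1$ whenever $A\ne\mathbb R$, since a nonzero function in $\operatorname{ran}K$ cannot vanish on an interval. Negative powers of $W_A$ are taken on $\mathcal H_A$. We abbreviate the index $\Delta_i$ to $i$, and set
$$
\mathcal H=\bigoplus_i\mathcal H_i,\qquad\mathbf K=\sum_{i,j}K_{ij},\qquad K_0=\sum_iK_{ii}.
$$

To a Hermitian operator $M$ on $\mathcal H$ we associate a signed measure $P_M$ on configurations in $\bigcup_i\Delta_i$. It is characterized by
$$
\int\prod_{x\in X}(1+h(x))\,P_M(dX)=\det(1+hM)\qquad(h\text{ bounded}),\tag{7}
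$$
and is constructed in Appendix B. It satisfies $\int dP_M=1$, its correlation functions are $\det(M(x_a,x_b))$, and it is a probability measure if $0\le M\le1$. In particular $P=P_{\mathbf K}$ and $P_0=P_{K_0}$.

**Proposition 2.** *If $0\le M\le1$ and $V$ is Hermitian, then $\|P_{M+V}-P_M\|\le e^{2\|V\|_1}-1$.*

A trace-norm estimate of this kind for fermionic Gaussian states appears in [10]. Here $M+V$ need not be a contraction. The next proposition is the source of the sum of squares in Theorem 1.

**Proposition 3.** *Let $H=(H_{ij})$ be Hermitian on $\mathcal H$, with $H_{ii}=0$. Put $\mathsf b_{ij}=\|W_i^{-1/4}H_{ij}W_j^{-1/4}\|_2^2$, and assume that $\|\mathsf b\|_2\le1/(2e)$. Then $P_{K_0+H}$ has a density $Z$ with respect to $P_0$, and*
$$\|Z-1\|_{L^2(P_0)}\le4\|\mathsf b\|_2 .$$

#### 3) Estimates for a pair of windows

**Proposition 4.** *Let $A,B$ be disjoint windows, and let $c=\|K_{AB}\|_2^2$. Then (2) holds. Moreover, there is $c_0=c_0(\delta)\in(0,1)$ such that the following hold whenever $c\le c_0$.*

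*(a) There is an operator $H:\mathcal H_B\to\mathcal H_A$ with*
$$\|K_{AB}-H\|_1\lesssim c^{5/2},\qquad\|W_A^{-1/4}HW_B^{-1/4}\|_2^2\lesssim c.$$

*(b) There are functions $0\le h_A\le\mathbf 1_A$ and $0\le h_B\le\mathbf 1_B$ such that $\|h_A^{1/2}Kh_B^{1/2}\|_2^2\gtrsim c$, and such that $\mathcal N(h_A)$ and $\mathcal N(h_B)$ have centred fourth moments $\lesssim1$.*

### B. End of proof

Let $\sigma_0\le c_0$ be a sufficiently small constant depending on $\delta$.

#### 1) Upper bounds

If $\sigma>\sigma_0$, then (b) and the upper bounds on $D$ and $D^\#$ are trivial. Assume that $\sigma\le\sigma_0$. For $i<j$, let $H_{ij}$ be given by Proposition 4(a). Put $H_{ji}=H_{ij}^*$ and $H_{ii}=0$. Then
$$\|\mathbf K-K_0-H\|_1\lesssim\sum_{i<j}c_{ij}^{5/2}\le\sigma^2,\qquad\|\mathsf b\|_2\lesssim\sigma .$$
Propositions 2 and 3 yield
$$
\|P-ZP_0\|\lesssim\sigma^2,\qquad\|Z-1\|_{L^2(P_0)}\lesssim\sigma.\tag{8}
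$$
Part (b) follows by the Cauchy–Schwarz inequality, and it implies $D^\#\le D\lesssim\sigma$.

#### 2) Lower bound for $\sigma\le\sigma_0$

For each pair $i<j$, let $h_{ij}\le\mathbf 1_{\Delta_i}$ and $h_{ji}\le\mathbf 1_{\Delta_j}$ be given by Proposition 4(b). Put
$$
Y_{ij}=\mathcal N(h_{ij})-\mathbb E\mathcal N(h_{ij}),\qquad Q=\sum_{i<j}c_{ij}Y_{ij}Y_{ji}.
$$
Then $\int Q\,dP_0=0$. The first two correlation functions of $P_{K_0+H}$ give
$$\int Y_{ij}Y_{ji}Z\,dP_0=-\|h_{ij}^{1/2}H_{ij}h_{ji}^{1/2}\|_2^2 .$$
By Proposition 4, this squared norm is $\gtrsim c_{ij}$ if $\sigma_0$ is small. Hence
$$
\Big|\int Q(Z-1)\,dP_0\Big|\gtrsim\sigma^2.\tag{9}
$$

Burkholder's inequality [11] gives $\|\sum_kd_k\|_{L^4}^2\le C\sum_k\|d_k\|_{L^4}^2$ for martingale differences $d_k$, with $C$ absolute. Under $P_0$, the sums $\sum_{i<j}c_{ij}Y_{ij}Y_{ji}$ are martingale differences in $j$. Given $X_{\Delta_j}$, the terms of the $j$th sum are independent and centred. Two applications of the inequality therefore give $\|Q\|_{L^4(P_0)}\lesssim\sigma$.

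By (8), (9) and Hölder's inequality, with all norms taken under $P_0$,
$$
\sigma^2\lesssim\|Q\|_{L^4}\|Z-1\|_{L^{4/3}}\le\|Q\|_{L^4}\|Z-1\|_{L^1}^{1/2}\|Z-1\|_{L^2}^{1/2}\lesssim\sigma^{3/2}\|Z-1\|_{L^1}^{1/2}.
$$
Thus $\|Z-1\|_{L^1}\gtrsim\sigma$. The first bound in (8) then gives $D\gtrsim\sigma$, provided that $\sigma_0$ is small.

Under the hypothesis of (c), the counts have bounded fourth moments, so we may take $h_{ij}=\mathbf 1_{\Delta_i}$. Then $Q$ depends only on the counts. Replacing $Z$ by its conditional expectation given the counts, the same argument gives $D^\#\gtrsim\sigma$.

#### 3) Lower bound for $\sigma>\sigma_0$

Passing to a subfamily, or shrinking a window, can only decrease $D$. Passing to a subfamily can only decrease $D^\#$. We may therefore assume that the family is minimal among those with $\sigma>\sigma_0$.

Suppose that $p\ge3$. The average of $\sigma^2$ over the subfamilies of size $p-1$ is $(1-2/p)\sigma^2\ge\sigma_0^2/3$. One of them thus has $\sigma_0^2/3\le\sigma^2\le\sigma_0^2$, and step 2 applies to it.

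Suppose that $p=2$ and that both mean counts are at most $1/\delta$. Write $\mathcal N_i=\mathcal N(\Delta_i)$. By Cauchy–Schwarz,
$$
\sigma_0^2<c_{12}^2\le2D^\#\int\mathcal N_1^2\mathcal N_2^2\,d(P+P_0)\lesssim D^\# .
$$
For two general windows, shrink both continuously until their mean counts equal $\delta$. If $c_{12}$ reaches $\sigma_0$ on the way, step 2 applies. Otherwise the last display applies to the final pair. This completes the proof of (a) and of the first claim in (c).

#### 4) Singularity for large $\sigma$

Assume that $\mathbb E\mathcal N_i\le1/\delta$ for all $i$, so that $c_{ij}\le1/\delta$. Set $c_{ii}=0$, let $\mathsf c=(c_{ij})$, and define
$$Q=\sum_{i,j}c_{ij}(\mathcal N_i-\mathbb E\mathcal N_i)(\mathcal N_j-\mathbb E\mathcal N_j).$$
Under $P_0$, $Q$ has mean zero and variance $\lesssim\sigma^2$. Under $P$ it has mean $-2\sigma^2$ and variance
$$
2\operatorname{Tr}(\mathsf c\Sigma\mathsf c\Sigma)+\sum_{i,j,k,l}c_{ij}c_{kl}\operatorname{cum}(\mathcal N_i,\mathcal N_j,\mathcal N_k,\mathcal N_l),
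$$
where $\Sigma$ is the covariance matrix of the counts. By (4), $0\le\Sigma\le1/\delta$, so the first term is $\lesssim\sigma^2$.

Expand the second term by (5). A block containing both $i$ and $j$, or both $k$ and $l$, contributes zero. Put
$$\hat K=\sum_{i,j}c_{ij}K_{ij},\qquad\phi_i=\sum_jc_{ij}\mathbf 1_{\Delta_j},\qquad c(x,y)=\sum_{i,j}c_{ij}\mathbf 1_{\Delta_i}(x)\mathbf 1_{\Delta_j}(y).$$
Up to symmetry, four expressions remain:
$$
\operatorname{Tr}(\hat KK\hat KK),\qquad\sum_i\operatorname{Tr}(\mathbf 1_{\Delta_i}K\phi_iK\phi_iK),\qquad\sum_{i,j}c_{ij}^3,
$$
$$
\int c(x,y)K(x,z)K(y,w)\cdot c(z,w)K(z,y)K(w,x)\,dx\,dy\,dz\,dw .
$$
The first two are bounded by $\|\hat K\|_2^2$ and $\sum_i\|\mathbf 1_{\Delta_i}K\phi_i\|_2^2$ respectively, and both bounds equal $\sum c_{ij}^3\lesssim\sigma^2$. By Cauchy–Schwarz, the last is bounded by $\sum c_{ij}^2\,\mathbb E\mathcal N_i\,\mathbb E\mathcal N_j\lesssim\sigma^2$.

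Thus $Q$ has variance $\lesssim\sigma^2$ under both laws. Chebyshev's inequality for the event $\{Q\le-\sigma^2\}$ gives $1-D^\#\lesssim\sigma^{-2}$. Theorem 1 is proved. ∎

## Appendix

### A. Proof of Proposition 1

**Part (a) and the choice of $L$.** Let $L\ge1$ be arbitrary for now. On $(-2,2)$, put
$$\gamma_0=\Big(\frac{2+x}{2-x}\Big)^{1/4},\quad F=\frac f{\gamma_0},\quad G=\gamma_0g,\quad\omega_0=\frac n2\sqrt{4-x^2},\quad s=\frac2{n(4-x^2)^{3/2}}.$$
By (3), $F'=\omega_0(G-sF)$ and $G'=\omega_0(sG-F)$. Hence $\mathcal E=F^2+G^2-2sFG$ satisfies $\mathcal E'=-2s'FG$.

On the interval $\Omega_0=\{s\le1/2\}$, which contains $0$, we get $\mathcal E\asymp F^2+G^2$ and $|\mathcal E'|\le2|s'|\mathcal E$. Since $s$ is monotone on each side of $0$, it follows that $\mathcal E\asymp\mathcal E(0)$ on $\Omega_0$. For the even index $2j\in\{n-1,n\}$, we have $\psi_{2j}(0)^2=\sqrt{n/2\pi}\binom{2j}j4^{-j}\asymp1$. Thus $\mathcal E(0)\asymp1$. Also $\gamma_0\asymp\gamma$ on $\Omega_0$.

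The right component of $\Omega\setminus\Omega_0$ has length $O(\varepsilon)$, and $\gamma\asymp n^{1/6}$ there. On it, $(n^{-1/6}f,n^{1/6}g)$ solves a linear system with coefficients $O(1/\varepsilon)$. Gronwall's lemma and reflection extend the two-sided bound to all of $\Omega$, with constants depending on $L$. Taking $L=1$ shows that $|fg|(2)$ is bounded by an absolute constant.

For $x\ge2$, the function $q=-fg$ tends to $0$ at infinity and satisfies
$$
-q'=\frac n2\big((2+x)g^2+(x-2)f^2\big)\ge n\sqrt{x^2-4}\,|q| .
$$
So $0\le q(x)\le Ce^{-(x-2)/\varepsilon}$, with $C$ absolute. Since $K(x,x)\le-q'(x)$, we get $\mathbb E\mathcal N((x,\infty))\le q(x)$, which allows the choice of $L$.

By (3), $f^2$ and $g^2$ decrease on $[2,\infty)$. Integrating $-q'$ over $[x-\varepsilon,x]$ gives, for $x\ge2+\varepsilon$,
$$2n^{1/3}g(x)^2+\tfrac14n^{-1/3}f(x)^2\le q(x-\varepsilon).$$
This is the bound outside $\Omega$. The other claims in (a) follow from the formula for $K(x,x)$.

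**Part (b).** On $\Omega$ we have $\omega(x)(\tau\pm x)\ge1$, that is, $|(\log(\tau\pm x))'|\le\omega$. Therefore:

(S) *On an interval of $\Omega$ with $\int\omega\le3$, the functions $\tau\pm x$, $\gamma$ and $\omega$ are constant up to a factor $e^3$.*

By subdividing $J$, we may assume that $\eta\le\int_J\omega\le2\eta\le2$. Fix $x_0\in J$, and use the variable $t=\omega(x_0)(x-x_0)$. The functions $F=f/\gamma(x_0)$ and $G=\gamma(x_0)g$ solve
$$
\dot F=\phi_+G,\qquad\dot G=-\phi_-F,\qquad\phi_\pm=\frac{2\pm x}{2(\tau\pm x_0)} .
$$
The $\phi_\pm$ are affine in $t$, with bounded coefficients. Consider the point of $[-2+\varepsilon,2-\varepsilon]$ nearest to $x_0$. Its coordinate $t_1$ satisfies $|t_1|\lesssim1$ and $\phi_\pm(t_1)\gtrsim1$. Moreover $F(0)^2+G(0)^2\asymp1$, and $J$ has length $\asymp_\eta1$ in the variable $t$.

These constraints confine the coefficients, the initial values, $t_1$ and the interval to a compact set independent of $n$. By continuity, it suffices to show that $\alpha F+\beta G$ cannot vanish on an interval when $\alpha^2+\beta^2=1$.

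If it did, analyticity would give $(F,G)=\varphi\cdot(\beta,-\alpha)$ on $\mathbb R$, with $\varphi$ nowhere zero. Then
$$0=\alpha\dot F+\beta\dot G=-(\alpha^2\phi_++\beta^2\phi_-)\varphi,$$
which is false at $t_1$.

**Part (c).** Put $l=|A\cap\Omega|$. By (a) and the monotonicity of $\gamma$, the integrand is $\lesssim_ke^{-\chi/2}\Phi$, where
$$\Phi(x)=\frac{\gamma(a)^2}{\gamma(x)^2}\,\frac{\ell}{(\ell+a-x)^2}.$$

Suppose that $A\setminus\Omega$ is nonempty. Then $1\lesssim\int_{A\cap\Omega}\omega\lesssim nl\sqrt{\varepsilon+l}$, so $l\gtrsim\varepsilon$. The contribution of $A\setminus\Omega$ is $\lesssim\varepsilon\Phi(\inf\Omega)$. This is $\lesssim$ the integral of $\Phi$ over the leftmost part of $A\cap\Omega$ of length $\min(l,\varepsilon)$.

It remains to integrate $\Phi$ over $A\cap\Omega$. Write $x=a-s$. Since $\tau-a\ge\ell$ and $\tau+a\ge l$,
$$\frac{\gamma(a)^4}{\gamma(x)^4}\le\Big(1+\frac s\ell\Big)\frac l{l-s}.$$
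Therefore
$$
\int_{A\cap\Omega}\Phi\le\int_0^l\frac{\ell^{1/2}}{(\ell+s)^{3/2}}\sqrt{\frac l{l-s}}\,ds\le2\min(l/\ell,2).
$$
The last step is Chebyshev's integral inequality: the first factor decreases, while the second increases and has mean $2$. ∎

### B. The measures $P_M$, and proof of Proposition 2

We use the standard description of determinantal processes by quasi-free states; see [12]. For an operator $T$ on $\mathcal H$, let $\Gamma(T)=\bigoplus_k\Lambda^kT$ act on the exterior algebra $\Lambda\mathcal H$. The map $\Gamma$ is multiplicative, and $\operatorname{Tr}\Gamma(T)=\det(1+T)$. Define
$$\rho_M=\det(1-M)\,\Gamma\big(M(1-M)^{-1}\big).$$
By Jacobi's formula for the minors of an inverse, this is a polynomial in the entries of $M$, and so it is defined for all $M$. It is positive if $0\le M\le1$, and positive definite if $0<M<1$.

Let $e_x\in\mathcal H$ represent evaluation at $x$. For $X=\{x_1,\dots,x_k\}$, put $e_X=e_{x_1}\wedge\dots\wedge e_{x_k}$ and $dX=dx_1\cdots dx_k/k!$. If $T$ is the compression of $1+h$ to $\mathcal H$, Andréief's identity gives
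$$\int\prod_{x\in X}(1+h(x))\,e_Xe_X^*\,dX=\Gamma(T).$$
In particular $\int e_Xe_X^*\,dX=1$. Since $\operatorname{Tr}(\rho_M\Gamma(T))=\det(1-M+MT)$, the measure
$$P_M(dX)=\langle e_X,\rho_Me_X\rangle\,dX$$
satisfies (7).

To prove Proposition 2, write $V=\sum_kt_ku_ku_k^*$ in an orthonormal eigenbasis. By (7) and the Cauchy–Binet formula, $P_M$ is a linear function of the minors of $M$ in this basis. It is therefore affine in each diagonal entry $M_{kk}$, and its derivative in $M_{kk}$ does not depend on row $k$ or column $k$. Thus
$$P_{M+V}=\sum_S\Big(\prod_{k\in S}t_k\Big)\partial_SP_M,\qquad\partial_SP_M=\sum_{S'\subset S}(-1)^{|S\setminus S'|}P_{M_S+\sum_{k\in S'}u_ku_k^*},$$
where $M_S$ is $M$ with the rows and columns in $S$ replaced by zero. Every measure in the last sum is a probability measure. Hence $\|\partial_SP_M\|\le2^{|S|}$, and
$$\|P_{M+V}-P_M\|\le\prod_k(1+2|t_k|)-1\le e^{2\|V\|_1}-1.\qquad∎$$

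### C. Proof of Proposition 3

Write $\rho_0=\rho_{K_0}$, $W=\bigoplus_iW_i$ and $\tilde H=W^{-1/4}HW^{-1/4}$. The density $Z$ exists because $\rho_0$ is positive definite.

**Step 1: averaging over phases.** For $\theta\in[0,2\pi]^p$, let $U_\theta$ multiply $\mathcal H_j$ by $e^{\mathrm i\theta_j}$. It commutes with $K_0$ and with multiplication by functions. By (7), all the operators $K_0+U_\theta HU_\theta^*$ define the same signed measure. Hence
$$P_{K_0+H}(dX)=\langle e_X,\bar\rho\,e_X\rangle\,dX,$$
where $\bar\rho$ is the average over $\theta$ of $\rho_{K_0+U_\theta HU_\theta^*}$.

The next argument is that of Braunstein and Caves [13]. Let $S$ be the Hermitian solution of $2\bar\rho=S\rho_0+\rho_0S$. By Cauchy–Schwarz,
$$\langle e_X,\bar\rho e_X\rangle^2\le\langle e_X,S\rho_0Se_X\rangle\langle e_X,\rho_0e_X\rangle .$$
In an eigenbasis of $\rho_0$, with eigenvalues $r_a$, this gives
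$$
\int Z^2dP_0\le\operatorname{Tr}(S\rho_0S)=\sum_{a,b}\frac{2|\bar\rho_{ab}|^2}{r_a+r_b}\le\operatorname{Tr}\big(\rho_0^{-1/2}\bar\rho\,\rho_0^{-1/2}\bar\rho\big).\tag{10}
$$

**Step 2: a determinant.** The right-hand side is a sandwiched Rényi quantity of order two; see [14] for such quantities for quasi-free states. Let $M=K_0+H$, $M'=K_0+H'$ and $R=(K_0^{-1}-1)^{1/2}$. The multiplicativity of $\Gamma$ gives
$$
\operatorname{Tr}\big(\rho_0^{-1/2}\rho_M\rho_0^{-1/2}\rho_{M'}\big)=\frac{\det R}{\det(1-K_0)}\det\big((1-M)R^{-1}(1-M')+MRM'\big).
$$
We have $K_0R=(1-K_0)R^{-1}=W^{1/2}$ and $R+R^{-1}=W^{-1/2}$. So the matrix in the last determinant is $W^{1/2}+HW^{-1/2}H'$, and the prefactor is $\det W^{-1/2}$. The trace therefore equals $\det(1+\tilde H\tilde H')$, where $\tilde H'=W^{-1/4}H'W^{-1/4}$.

By (10), $\int Z^2dP_0$ is at most the average over $\theta$ of $\det(1+\tilde HU_\theta\tilde HU_\theta^*)$. Take an orthonormal basis adapted to the blocks $\mathcal H_i$. By Cauchy–Binet,
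$$
\int Z^2dP_0\le\sum_{\mathbf k\in\mathbb N^p}\ \sum_{I,I'}|\det\tilde H_{I,I'}|^2,\tag{11}
$$
where both index sets $I$ and $I'$ have exactly $k_i$ elements in block $i$, for each $i$.

**Step 3: summation.** Every $N\times N$ complex matrix $(t_{ab})$ satisfies
$$
|\det(t_{ab})|^2\le e^N\operatorname{per}(|t_{ab}|^2).\tag{12}
$$
By continuity, we may assume that no entry vanishes. Rescaling rows and columns multiplies both sides by the same factor. By Sinkhorn's theorem [15], we may therefore assume that $(|t_{ab}|^2)$ is doubly stochastic. Hadamard's inequality then gives $|\det(t_{ab})|\le1$. The Egorychev–Falikman theorem [16] states that the permanent of a doubly stochastic matrix is at least $N!/N^N\ge e^{-N}$. This proves (12).

Let $\mathsf b[\mathbf k]$ be obtained from $\mathsf b$ by repeating row and column $i$ exactly $k_i$ times, and put $\mathbf k!=\prod_ik_i!$. In (11), order the elements of $I$ and $I'$ within each block in all possible ways, and apply (12). The inner sum is then at most $e^{|\mathbf k|}\operatorname{per}(\mathsf b[\mathbf k])/(\mathbf k!)^2$.

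MacMahon's master theorem (see [17]) states that
$$\sum_{\mathbf k}t^{|\mathbf k|}\frac{\operatorname{per}(\mathsf b[\mathbf k])}{\mathbf k!}=\frac1{\det(1-t\mathsf b)}$$
when the spectral radius of $t\mathsf b$ is less than one. Since $\mathsf b$ is symmetric with zero trace,
$$
\int Z^2dP_0\le\frac1{\det(1-e\mathsf b)}=\exp\sum_{j\ge2}\frac{\operatorname{Tr}(e\mathsf b)^j}j\le\exp\big(e^2\|\mathsf b\|_2^2\big)\le1+16\|\mathsf b\|_2^2 .
$$
Finally, $\int Z\,dP_0=1$. ∎

### D. Proof of Proposition 4

Assume that $A$ lies to the left of $B$, and use the notation (1). Both windows meet $\Omega$, so $a,b\in\Omega$. Write $A'=A\cap\Omega$ and $B'=B\cap\Omega$. When $d>0$, put
$$r_A=\ell_A/d,\qquad r_B=\ell_B/d,\qquad r=r_Ar_B\le m .$$

**Step 1: lower bound on $c$.** Let $J,J'\subset\Omega$ be intervals on each of which $\int\omega\gtrsim1$. Two applications of Proposition 1(b) give
$$
\int_J\int_{J'}\big(g(x)f(y)-f(x)g(y)\big)^2dy\,dx\gtrsim\int_J\gamma^{-2}\int_{J'}\gamma^2.\tag{13}
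$$
Suppose that $\int_a^b\omega\le1$. Choose $J\subset A'$ ending at $a$ and $J'\subset B'$ starting at $b$, each with $1\lesssim\int\omega\le1$. Then (S), (3) and (13) give $c\gtrsim1$.

So for $c\le c_0$ with $c_0$ small, we have $\int_a^b\omega>1$. By (S), this implies $\omega(a)d\gtrsim1$. If $|A'|\le d$, then $\omega\le\sqrt2\,\omega(a)$ on $A'$, so that $\omega(a)|A'|\gtrsim1$. By reflection, in all cases,
$$
\omega(a)\ell_A\gtrsim1,\qquad\omega(b)\ell_B\gtrsim1.\tag{14}
$$

On $A^*=[a-\ell_A,a]$ we have $\tau\pm x\asymp\tau\pm a$, and likewise on $B^*=[b,b+\ell_B]$. Let $h_A$ vanish off $A^*$, equal $1$ on its middle third, and be affine on the other two thirds. Define $h_B$ in the same way. Applying (13) to the middle thirds, we obtain
$$
c\ge\|h_A^{1/2}Kh_B^{1/2}\|_2^2\gtrsim m\qquad\text{if }c\le c_0.\tag{15}
$$

**Step 2: expansion of the kernel.** In this step we assume only that $m<1/4$. Then $d>0$, and $|A'|\le d$ or $|B'|\le d$. For $x\in A$, $y>a$ and $\phi\in\{f,g\}$, put
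$$
\xi(x)=\frac{a-x}{b-x},\qquad\zeta(y)=\frac{y-b}{y-a},\qquad u_k^\phi=\frac{\sqrt d}{b-x}\,\xi^k\phi,\qquad v_k^\phi=\frac{\sqrt d}{y-a}\,\zeta^k\phi .
$$
Since $(b-x)(y-a)(1-\xi\zeta)=d\,(y-x)$, formula (3) gives, for every $q\ge0$,
$$
K(x,y)=\sum_{k<q}\big(u_k^g(x)v_k^f(y)-u_k^f(x)v_k^g(y)\big)+\frac{u_q^g(x)v_q^f(y)-u_q^f(x)v_q^g(y)}{1-\xi(x)\zeta(y)}.\tag{16}
$$

On $A$ we have $a-x\lesssim|A'|\chi$, because $|A'|\gtrsim\varepsilon$ if $A\not\subset\Omega$. Hence $0\le\xi\lesssim r_A\chi$. Proposition 1(c) with $\ell=d$ gives, for fixed $j$ and $k$,
$$
\|\chi^ju_k^f\|\lesssim\gamma(a)\,r_A^{k+1/2},\qquad\|\chi^ju_k^g\|\lesssim\gamma(a)^{-1}r_A^{k+1/2}.\tag{17}
$$
The same bounds hold for $v_k^f$ and $v_k^g$ in $L^2(B)$, with $\gamma(b)$ and $r_B$.

By symmetry, suppose that $|A'|\le d$. Then $(1-\xi)^{-1}=1+(a-x)/d\lesssim\chi$, and
$$
\sum_{k\ge2}\|u_k^\phi\|\lesssim\Big(\sum_{k\ge0}(k+1)^2\|\xi^ku_2^\phi\|^2\Big)^{1/2}\lesssim\|\chi^{3/2}u_2^\phi\| .
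$$
On $B$ we have $0\le\zeta<1$, so $\|v_k^\phi\|\le\|v_2^\phi\|$ for $k\ge2$. Let $q\to\infty$ in (16), and use $\gamma(a)\le\gamma(b)$. This gives
$$
\Big\|K_{AB}-\sum_{k=0}^1\big(u_k^g\otimes v_k^f-u_k^f\otimes v_k^g\big)\Big\|_1\lesssim r^2\sqrt m.\tag{18}
$$
By (17), the displayed sum has trace norm $\lesssim\sqrt m$. Thus $c\le\|K_{AB}\|_1^2\lesssim m$. Together with (15), this proves (2).

From now on $c\le c_0$. Decreasing $c_0$ if necessary, we have $m<1/4$ and $r\le m\asymp c$.

**Step 3: the functions $u_k^\phi$ have little weight where $W_A$ is small.** Let $u$ be one of $u_0^f,u_0^g,u_1^f,u_1^g$, and let $N$ be its bound in (17). We claim that there is an integer $\Lambda_0=\Lambda_0(\delta)$ with the following property. For $\Lambda_0\le\Lambda\le1/(\Lambda_0r)$, there are an interval $J\subset(a,b)$ and $z\in L^2(J)$ such that
$$
\|z\|\lesssim N\Lambda^2,\qquad\|u-K_{AJ}z\|\lesssim N\Lambda^{-4}.\tag{19}
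$$

Put $R=\Lambda r_A$ and $t=-R\zeta(y)$, and let $J=\{y\in(a,b):1/2\le t\le1\}$. On $J$,
$$
y-a=\frac{dR}{R+t},\qquad b-y=\frac{d\,t}{R+t},\qquad\Big|\frac{dy}{dt}\Big|\asymp d\min(R,1/R).
$$
Hence $\tau\pm y$ vary on $J$ by a factor at most $2$, and $\gamma\asymp\gamma_J$ on $J$, where $\gamma_J$ is its value at some point of $J$. Moreover,
$$\frac{\gamma(y)^4}{\gamma(a)^4}=\Big(1+\frac{y-a}{\tau+a}\Big)\Big(1+\frac{y-a}{\tau-y}\Big)\le(1+\Lambda)^2,$$
because $y-a\le2R(b-y)$, $\tau+a\ge2\ell_A$ and $r_A\le1/2$. So $1\le\gamma_J/\gamma(a)\lesssim\Lambda^{1/2}$.

If $R\le1$, then $\omega\gtrsim\omega(a)$ on $J$ and $dR\ge\Lambda_0\ell_A$. If $R\ge1$, then $\omega\gtrsim\omega(b)$ on $J$ and $d/R\ge\Lambda_0\ell_B$. In both cases, (14) gives $\omega\,|dy/dt|\gtrsim\Lambda_0$ on $J$, with a constant independent of $\Lambda_0$.

Consider the twelve functions $R^{k+1/2}\gamma_J^{-1}v_k^f$ and $R^{k+1/2}\gamma_Jv_k^g$, for $0\le k\le5$. The squared norm in $L^2(J)$ of a real linear combination of them equals
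$$
\int_{1/2}^1\big(S_1(t)\gamma_J^{-1}f+S_2(t)\gamma_Jg\big)^2dt,
$$
where $S_1$ and $S_2$ are the polynomials in $-t$ with the same coefficients.

Cut $[1/2,1]$ into $\Lambda_0$ equal pieces. Each corresponds to an interval with $\int\omega\gtrsim1$. Replace $S_1$ and $S_2$ on each piece by their values at its midpoint, and apply Proposition 1(b) to each piece. By Proposition 1(a), the replacement changes the norm by $O(1/\Lambda_0)$ times the norm of the coefficient vector. For $\Lambda_0$ large, the Gram matrix of the twelve functions is therefore $\gtrsim1$. They thus admit a biorthogonal system in $L^2(J)$ with norms $\lesssim1$.

Now use (16) with $q=6$. For a suitable multiple $z$ of one biorthogonal function, the finite sum in (16) maps $z$ exactly to $u$. If $u=u_k^f$, then $\|z\|\lesssim R^{k+1/2}\gamma_J$. If $u=u_k^g$, then $\|z\|\lesssim R^{k+1/2}\gamma_J^{-1}$. In both cases $\|z\|\lesssim N\Lambda^2$.

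On $A\times J$ we have $\xi\zeta\le0$. So the remainder in (16) has Hilbert–Schmidt norm at most
$$
\|u_6^g\|\,\|v_6^f\|_{L^2(J)}+\|u_6^f\|\,\|v_6^g\|_{L^2(J)}\lesssim\Big(\frac{r_A}R\Big)^{13/2}\frac{\gamma_J}{\gamma(a)}\lesssim\Lambda^{-6}.
$$
This proves (19).

**Step 4: proof of (a).** Let $\Pi_w$ be the spectral projection of $W_A$ on $[0,w]$, acting in $L^2(A)$. By (6), $K_{AJ}K_{JA}\le W_A$, so $\|\Pi_wK_{AJ}z\|\le\sqrt w\,\|z\|$. Taking $\Lambda=w^{-1/12}$ in (19) gives
$$
\|\Pi_wu\|\lesssim Nw^{1/3}\qquad\text{for }w\ge w_0:=(\Lambda_0r)^{12}.
$$
For $w\ge\Lambda_0^{-12}$, this bound already follows from $\|u\|\lesssim N$.

Put $\bar u=(1-\Pi_{w_0})u\in\mathcal H_A$. Then $\|u-\bar u\|\lesssim Nr^4$, and a dyadic decomposition of the spectrum gives
$$
\|W_A^{-1/4}\bar u\|^2\lesssim N^2\sum_{j\ge0:\ 2^jw_0\le1}(2^jw_0)^{-1/2+2/3}\lesssim N^2 .
$$
Define $\bar v_k^\phi\in\mathcal H_B$ by the mirror construction, and set
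$$H=\sum_{k=0}^1\big(\bar u_k^g\otimes\bar v_k^f-\bar u_k^f\otimes\bar v_k^g\big).$$
Then $\|W_A^{-1/4}HW_B^{-1/4}\|_2\lesssim\sqrt m\lesssim\sqrt c$. By (18), $\|K_{AB}-H\|_1\lesssim r^2\sqrt m\lesssim c^{5/2}$.

**Step 5: proof of (b).** The first claim follows from (15), since $m\asymp c$. Write $h=h_A$. For $x\in A^*$ and $y\in\mathbb R$,
$$\frac{|h(x)-h(y)|}{|x-y|}\lesssim\frac1{\ell_A+|y-a|},\qquad f(x)^2\lesssim\gamma(a)^2,\qquad g(x)^2\lesssim\gamma(a)^{-2}.$$
By (3) and (4),
$$
\operatorname{Var}\mathcal N(h)\lesssim\int_{\mathbb R}\big(\gamma(a)^{-2}f^2+\gamma(a)^2g^2\big)\frac{\ell_A\,dy}{(\ell_A+|y-a|)^2}\lesssim1 .
$$
The last bound is Proposition 1(c) for $(-\infty,a]$, together with its mirror image for $[a,\infty)$. Both apply because $\ell_A\le\tau\pm a$.

We bound the fourth cumulant as in Breuer and Duits [18]. In a trace in (5), replace a factor $Kh^jKh^kK$ by $Kh^{j+k}K$. By (4), the trace changes by at most
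$$\|(1-K)h^jK\|_2\,\|(1-K)h^kK\|_2\le jk\operatorname{Var}\mathcal N(h).$$
Every trace is therefore $\operatorname{Tr}(h^4K)+O(\operatorname{Var}\mathcal N(h))$. The coefficients in (5) sum to zero, as the case $h=1$ shows. Hence the fourth cumulant, and with it the centred fourth moment, is $\lesssim1$. The same argument applies to $h_B$. ∎
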